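\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}

\DeclareMathOperator{\supp}{supp}
\newcommand{\BMOp}{\mathrm{BMO}_{\mathrm{prod}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\A}{\mathcal A}

\title[Bounded symbols for Schatten Hankel operators]{Bounded symbols for Schatten Hankel operators from the Hardy--Littlewood inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bampouras and Perfekt, extended to any number of variables by Li and Wang, that Schatten class small Hankel operators have symbols in product BMO. The deepest result that it uses is the one-variable Hardy--Littlewood maximal theorem.
\end{abstract}

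\maketitle

\section{Introduction}

By Nehari's theorem \cite{Neh57}, every bounded Hankel operator in one variable is generated by a bounded function. The usual proof factors an $H^1$ function into two $H^2$ functions, a step which is not available in several variables. For small Hankel operators $H_\varphi$ on the product Hardy space $H^2(\Cp^n)$, $n\ge2$, the corresponding statement amounts to the inequality
\begin{equation}\label{eq:nehari}
\|\varphi\|_{\BMOp}\lesssim\|H_\varphi\|,
\end{equation}
which to our knowledge is still open; see \cite{HTV21}. It is known to hold when the operator norm is replaced by a Schatten norm, and our aim is to give a simple proof of this fact.

We first fix the terminology. For $r=1,2$, the space $H^r(\Cp^n)$ consists of those $f\in L^r(\R^n)$ whose Fourier transform $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dx$ is supported in $[0,\infty)^n$. Our test functions are taken from
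$$\A_n=\{F \,:\, \hat F\in C_c^\infty((0,\infty)^n)\}.$$
A symbol $\varphi$ is specified by a distribution $\hat\varphi$, and is called analytic if $\supp\hat\varphi\subset[0,\infty)^n$. For $F\in\A_n$, the pairing $\langle\varphi,F\rangle$ is the value of $\hat\varphi$ on the complex conjugate of $\hat F$. The Hankel operator $H_\varphi$ has kernel $\hat\varphi(\xi+\lambda)$ on the Fourier side. Equivalently,
\begin{equation}\label{eq:form}
\langle H_\varphi f^\ast,g\rangle=\langle\varphi,fg\rangle,\qquad f,g\in\A_n,
\end{equation}
where $f^\ast(x)=\overline{f(-x)}$ is obtained by conjugating $\hat f$.

As usual in the product theory, two symbols are identified if their Fourier transforms agree off the coordinate hyperplanes. The projection $P_+$ onto analytic symbols multiplies the Fourier transform by the indicator of $(0,\infty)^n$, so that $P_+=2^{-n}\prod_{j=1}^n(I+iH_j)$, with $H_j$ the Hilbert transform in $x_j$. As in \cite{BP26}, $\BMOp$ is the space of sums
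$$\sum_{E\subset\{1,\dots,n\}}\Big(\prod_{j\in E}H_j\Big)b_E,\qquad b_E\in L^\infty(\R^n),$$
and we norm it by the infimum of $\sum_E\|b_E\|_{L^\infty}$. Expanding the product that defines $P_+$ shows\footnote{The estimate is equally immediate if $P_+\BMOp$ is viewed as the dual of $H^1(\Cp^n)$. The identification of symbols is then the same, since $\A_n$ is dense in $H^1(\Cp^n)$. To see the density, convolve with a band-limited approximate identity, and then multiply by $\rho(\varepsilon x)$, where $\rho\in\A_n$, $\rho(0)=1$ and $\varepsilon\to0^+$.} that
\begin{equation}\label{eq:trivial}
\|P_+\psi\|_{\BMOp}\le\|\psi\|_{L^\infty}.
\end{equation}
Finally, $S^p$ is the class of compact operators whose singular values lie in $\ell^p$.

\begin{theo}\label{thm:main}
Let $n\ge1$ and $1\le p<\infty$, and let $\varphi$ be an analytic symbol with $H_\varphi\in S^p(H^2(\Cp^n))$. Then $\varphi=P_+\psi$ for some $\psi\in L^\infty(\R^n)$. In particular $\varphi\in\BMOp$, and $\psi$ can be chosen so that
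$$\|\varphi\|_{\BMOp}\le\|\psi\|_{L^\infty}\le C_n\,p^n\,\|H_\varphi\|_{S^p},$$
where $C_n$ depends only on $n$.
\end{theo}

Apart from the explicit dependence on $p$, which we do not claim to be sharp, this statement is known. The case $p=2$ goes back to Helson \cite{Hel06}. Bampouras and Perfekt \cite{BP26} reached every finite $p$ for $n=2$. They combined the Besov space characterization of Schatten class Hankel operators \cite{BP25,PS04} with an $L^q$ atomic decomposition of product $H^1$ and a geometric estimate of Journ\'e type. Li and Wang \cite{LW26} then found a simpler argument, valid for all $n$. They also start from the Besov characterization, deduce an $\ell^p$ bound for the Meyer wavelet coefficients of $\varphi$, and prove a packing inequality for the dyadic rectangles in an open set. They conclude by the wavelet form of the Chang--Fefferman theorem, which describes $\BMOp$ by a Carleson condition over all open sets.

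The proof below invokes neither characterization, and it involves no atoms, rectangles or geometry of open sets. The idea is to use the values of a test function $F$ in $\Cp^n$ as the coefficients in an expansion of $F$ into squares,
\begin{equation}\label{eq:squares}
F=\frac1c\int_{\Cp^n}y_1\cdots y_n\,F(z)\,e_z^2\,d\mu(z),\qquad z=x+iy.
\end{equation}
Here $\mu$ is the product of the hyperbolic area measures, and the unit vectors $e_z$ are translates and dilates of a single function. By \eqref{eq:form}, $\langle\varphi,e_z^2\rangle$ is a matrix coefficient of $H_\varphi$, and Bessel's inequality places it in $L^p(\mu)$. By an inequality of Hardy and Littlewood, the norm of $y_1\cdots y_nF(z)$ in the dual space $L^q(\mu)$ is controlled by $\|F\|_{L^1}$. The theorem then follows from H\"older's inequality and the Hahn--Banach theorem.

Each of these ingredients is classical in some form, and our contribution is to combine them. Lemma~\ref{lem:HL} is the half-plane version of an inequality from \cite{HL32}, which was carried to the polydisc by Frazier \cite{Fra72}; we include a standard proof. For $q=2$ it is Helson's inequality, up to the constant, and the iteration by Minkowski's inequality is the one used by Bayart \cite{Bay02} and Helson \cite{Hel06}. Our argument can thus be read as an extension of Helson's to all finite $p$. Lemma~\ref{lem:schatten} is a form of Berezin's inequality \cite{Ber72}, and it takes the place of the necessity half of the Besov characterization. Hankel operators and commutators are tested in a similar way in \cite{JPR87,RS89}. Formula \eqref{eq:squares} is a Calder\'on reproducing formula, in the spirit of the decompositions of Bergman spaces in \cite{CR80}. It may also be compared with the $\ell^q$ weak factorization which Bampouras \cite[Section 5]{Bam26} showed to be equivalent to the existence of bounded symbols for operators in $S^p$.

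\section{Preliminaries}

Throughout, $z=x+iy\in\Cp^n$, with $x\in\R^n$ and $y\in(0,\infty)^n$. We write
$$[y]=y_1\cdots y_n,\qquad y\xi=(y_1\xi_1,\dots,y_n\xi_n),\qquad d\mu(z)=d\mu_n(z)=\frac{dx\,dy}{[y]^2}.$$
Observe that the measure $dy/[y]$ is invariant under $y\mapsto y\xi$ for each $\xi\in(0,\infty)^n$.

\subsection{The Hardy--Littlewood inequality}
Every $F\in\A_n$ extends to the entire function
$$F(z)=\int\hat F(\xi)e^{2\pi i z\cdot\xi}\,d\xi.$$
This formula shows that fixing $k<n$ of the variables, at real or complex values, leaves a function in $\A_{n-k}$. When $n=1$, $F(x+iy)$ is the Poisson integral of $F$, and the Hardy--Littlewood maximal theorem \cite[Theorem II.3.1]{Gar07} provides an absolute constant $A\ge1$ such that
\begin{equation}\label{eq:maximal}
\|MF\|_{L^1(\R)}\le A\|F\|_{L^1(\R)},\qquad MF(x)=\sup_{y>0}|F(x+iy)|,\qquad F\in\A_1.
\end{equation}

\begin{lm}\label{lem:HL}
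Let $1<p<\infty$ and $1/p+1/q=1$. Then
$$\big\|[y]F(z)\big\|_{L^q(\mu_n)}\le(Ap)^n\|F\|_{L^1(\R^n)},\qquad F\in\A_n.$$
\end{lm}

\begin{proof}
Suppose first that $n=1$ and $\|F\|_{L^1}=1$. The Poisson kernel at height $y$ is bounded by $1/y$, and hence $y|F(x+iy)|\le\min(yMF(x),1)$. The substitution $t=yMF(x)$ gives
$$\int_0^\infty\big(y|F(x+iy)|\big)^q\,\frac{dy}{y^2}\le MF(x)\int_0^\infty\min(t,1)^q\,\frac{dt}{t^2}=p\,MF(x).$$
Integrating in $x$ and using \eqref{eq:maximal}, we obtain $\|yF(z)\|_{L^q(\mu_1)}\le(Ap)^{1/q}\le Ap$.

For $n\ge2$, write $z=(z',z_n)$. We apply, in order, the one-variable case in $z_n$, Minkowski's integral inequality, and induction on $n$:
\begin{align*}
\big\|[y]F(z)\big\|_{L^q(\mu_n)}
&\le Ap\,\Big\|\int_\R[y']\,|F(z',t)|\,dt\Big\|_{L^q(\mu_{n-1})}\\
&\le Ap\int_\R\big\|[y']F(z',t)\big\|_{L^q(\mu_{n-1})}\,dt
\le(Ap)^n\|F\|_{L^1(\R^n)}.\qedhere
\end{align*}
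\end{proof}

\subsection{A basic Schatten class estimate}
Fix a smooth function $\eta\ge0$, supported in $[1,2]^n$, with $\|\eta\|_{L^2}=1$. We define $e_z\in\A_n$ by
$$\widehat{e_z}(\xi)=[y]^{1/2}\eta(y\xi)e^{-2\pi i x\cdot\xi}.$$
Then $\|e_z\|_{L^2}=1$. For $f\in H^2(\Cp^n)$, Plancherel's theorem in $x$ yields
\begin{equation}\label{eq:bessel}
\int_{\Cp^n}|\langle f,e_z\rangle|^2\,d\mu(z)
=\int_{(0,\infty)^n}|\hat f(\xi)|^2\int_{(0,\infty)^n}\eta(y\xi)^2\,\frac{dy}{[y]}\,d\xi
\le\|f\|_{L^2}^2,
\end{equation}
because the inner integral equals $\int_{[1,2]^n}\eta(t)^2\,dt/[t]\le1$.

\begin{lm}\label{lem:schatten}
If $1\le p<\infty$ and $T\in S^p(H^2(\Cp^n))$, then
$$\int_{\Cp^n}|\langle Te_z^\ast,e_z\rangle|^p\,d\mu(z)\le\|T\|_{S^p}^p.$$
\end{lm}

\begin{proof}
Let $T=\sum_k s_k\langle\,\cdot\,,u_k\rangle v_k$ be a singular value decomposition. Since $\langle e_z^\ast,u_k\rangle=\langle u_k^\ast,e_z\rangle$,
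$$|\langle Te_z^\ast,e_z\rangle|\le\sum_k s_kw_k(z),\qquad w_k(z)=|\langle u_k^\ast,e_z\rangle|\,|\langle v_k,e_z\rangle|.$$
Both $(u_k^\ast)$ and $(v_k)$ are orthonormal. Cauchy--Schwarz therefore gives $\sum_kw_k(z)\le1$ by Bessel's inequality, and $\int w_k\,d\mu\le1$ by \eqref{eq:bessel}. The first bound and H\"older's inequality imply that
$$|\langle Te_z^\ast,e_z\rangle|^p\le\sum_k s_k^p\,w_k(z).$$
By the second bound, the integral of the right-hand side is at most $\sum_k s_k^p$.
\end{proof}

\section{Proof of theorem}

Since $\|H_\varphi\|_{S^2}\le\|H_\varphi\|_{S^1}$, we may assume that $1<p<\infty$. Let $q$ be the conjugate exponent. We first verify \eqref{eq:squares}, in the form in which it will be used.

\begin{lm}\label{lem:squares}
There is a constant $c>0$, depending only on $\eta$, such that for every $F\in\A_n$,
$$c\,\langle\varphi,F\rangle=\int_{\Cp^n}\langle\varphi,e_z^2\rangle\,[y]\,\overline{F(z)}\,d\mu(z),$$
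where the integration is carried out first in $x$ and then in $y$.
\end{lm}

\begin{proof}
Let $\theta=\eta\ast\eta$, which is non-negative and supported in $[2,4]^n$. The Fourier transform of $e_z^2$ is $(\widehat{e_z}\ast\widehat{e_z})(\xi)=\theta(y\xi)e^{-2\pi i x\cdot\xi}$, and that of $F(\cdot+iy)$ is $e^{-2\pi y\cdot\xi}\hat F(\xi)$. Hence
\begin{equation}\label{eq:calderon}
\int_{(0,\infty)^n}\int_{\R^n}F(x+iy)\,\widehat{e_z^2}(\xi)\,dx\,\frac{dy}{[y]}
=\int_{(0,\infty)^n}\theta(y\xi)e^{-2\pi y\cdot\xi}\hat F(\xi)\,\frac{dy}{[y]}
=c\,\hat F(\xi),
\end{equation}
where $c=\int\theta(t)e^{-2\pi(t_1+\dots+t_n)}\,dt/[t]>0$.

Both integrations converge in $C_c^\infty((0,\infty)^n)$, as functions of $\xi$. Indeed, for fixed $y$ the functions $\widehat{e_z^2}$ have a common compact support, and each of their $\xi$-derivatives grows at most polynomially in $x$, while $F(\cdot+iy)$ is a Schwartz function. The integrand in the middle of \eqref{eq:calderon} is smooth and compactly supported in $(y,\xi)\in(0,\infty)^{2n}$. We may thus conjugate \eqref{eq:calderon} and apply the distribution $\hat\varphi$ under the integral signs, which gives the lemma.
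\end{proof}

By \eqref{eq:form}, $\langle\varphi,e_z^2\rangle=\langle H_\varphi e_z^\ast,e_z\rangle$. Lemma~\ref{lem:squares} and H\"older's inequality, followed by Lemmas~\ref{lem:schatten} and~\ref{lem:HL}, now show that
$$c\,|\langle\varphi,F\rangle|
\le\big\|\langle H_\varphi e_z^\ast,e_z\rangle\big\|_{L^p(\mu)}\,\big\|[y]F(z)\big\|_{L^q(\mu)}
\le(Ap)^n\|H_\varphi\|_{S^p}\|F\|_{L^1},\qquad F\in\A_n.$$
The Hahn--Banach theorem, applied to the subspace $\A_n\subset L^1(\R^n)$, produces $\psi\in L^\infty(\R^n)$ such that
$$\|\psi\|_{L^\infty}\le c^{-1}(Ap)^n\|H_\varphi\|_{S^p}
\qquad\text{and}\qquad
\langle\varphi,F\rangle=\int_{\R^n}\psi\,\overline F\,dx,\quad F\in\A_n.$$
The last identity says that $\hat\psi=\hat\varphi$ on $(0,\infty)^n$. As $\varphi$ is analytic, this means that $P_+\psi=\varphi$, and \eqref{eq:trivial} completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
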